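\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\An}{\mathbb{A}^n}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Characterization of affine $\SL_n$-varieties via highest weights]{Characterization of $n$-dimensional normal affine $\SL_n$-varieties via highest weights}
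\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal affine variety of dimension $n$ with a non-trivial action of $\SL_n$. Regeta found all irreducible affine varieties $Y$, normal or not, with $\Aut(Y)\simeq\Aut(X)$ as ind-groups, and proved an analogous result for the subgroup $\U(X)$ generated by additive group actions. We give a short proof of these theorems. It rests on one computation: on every such $X$, a locally nilpotent derivation which is an eigenvector of positive weight for a Borel subgroup has the form $c\,x_1^{k+1}\partial/\partial x_n$. No structure theory of $\Aut(X)$ is needed.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We work over $\CC$ and fix an integer $n\ge 2$. The automorphisms of an affine variety $X$ form an ind-group $\Aut(X)$, and one may ask how much of $X$ this group remembers. The model for results of this kind is a theorem of \name{Kraft} \cite{Kr17}: among connected affine varieties, only $\An$ has the ind-group $\Aut(\An)$. It was extended to abstract group isomorphisms in \cite{CRX} (see also \cite{KRvS}), to toric varieties in \cite{LRU,RvS2,DLR}, and to smooth spherical varieties in \cite{RvS1}. This note concerns the theorems of \name{Regeta} \cite{Re22} on $n$-dimensional $\SL_n$-varieties, which we now recall.

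Write $S_k\subset\CC[x_1,\dots,x_n]$ for the space of forms of degree $k$. For $d,s\ge 1$ put
\[
A^s_{d,n}=\Spec\Bigl(\CC\oplus\bigoplus_{k\ge s}S_{dk}\Bigr),\qquad A_{d,n}=A^1_{d,n}=\An/\mu_d,
\]
where the group $\mu_d$ of $d$-th roots of unity acts by scalars. The normalization of the cone $A^s_{d,n}$ is $A_{d,n}$. Let $T\subset\SL_n$ be the diagonal torus and $N$ its normalizer.

\begin{theorem}\label{cones}
Let $d>1$. An irreducible affine variety $Y$ satisfies $\Aut(Y)\simeq\Aut(A_{d,n})$ as ind-groups if and only if $Y\simeq A^s_{d,n}$ for some $s\ge1$.
\end{theorem}

\begin{theorem}\label{quadrics}
Let $X$ be $\SL_2/T$ or $\SL_2/N$. Every irreducible affine variety $Y$ with $\Aut(Y)\simeq\Aut(X)$ as ind-groups is isomorphic to $X$.
\end{theorem}

Let $\U(X)\subset\Aut(X)$ be the group generated by the closed subgroups isomorphic to $\CC^+$. A group isomorphism $\U(X)\to\U(Y)$ is called \emph{algebraic} if it maps each of these subgroups onto a closed subgroup of $\Aut(Y)$ by an isomorphism of algebraic groups. Nothing is required of its inverse.

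\begin{theorem}\label{special}
Let $X$ be $A_{d,n}$ with $d\ge1$, $\SL_2/T$ or $\SL_2/N$, and let $Y$ be an irreducible affine variety admitting an algebraic isomorphism $\U(X)\to\U(Y)$.

(a) If $X$ is $A_{2,2}$ or $\SL_2/T$, then $Y\simeq\SL_2/T$ or $Y\simeq A^s_{2,2}$ for some $s\ge1$.

(b) If $X$ is $A_{4,2}$ or $\SL_2/N$, then $Y\simeq\SL_2/N$ or $Y\simeq A^s_{4,2}$ for some $s\ge1$.

(c) If $X=A_{d,n}$ and $(d,n)\notin\{(2,2),(4,2)\}$, then $Y\simeq A^s_{d,n}$ for some $s\ge1$.
\end{theorem}

\begin{corollary}\label{normal}
Let $X$ and $Y$ be normal irreducible affine varieties, where $X$ has dimension $n$ and carries a non-trivial $\SL_n$-action. If $\Aut(X)\simeq\Aut(Y)$ as ind-groups, or if $n\ge3$ and there is an algebraic isomorphism $\U(X)\to\U(Y)$, then $X\simeq Y$.
\end{corollary}

\begin{remark}
Theorems \ref{cones}--\ref{special} are Theorems 2--4 of the arXiv version of \cite{Re22}, where the pair $(4,2)$ in (c) is misprinted as $(2,4)$. A separate proposition of that paper shows that $\U(A_{2,2})\simeq\U(\SL_2/T)$ and $\U(A_{4,2})\simeq\U(\SL_2/N)$. This is not part of the three theorems, and we neither use nor reprove it.
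\end{remark}

The proof in \cite{Re22} compares root subgroups with respect to a torus. It uses the amalgamated product structures of $\Aut(\SL_2/T)$, $\Aut(\SL_2/N)$ and $\Aut(A_{d,2})$, conjugacy theorems for tori and for copies of $\SL_n$, the lifting of $\CC^+$-actions along quotient maps, and the classification of $\SL_n$-varieties of small dimension. The later toric results rely on Demazure roots and on an $n$-dimensional torus, which is not available in Theorems \ref{quadrics} and \ref{special}. Closest to our argument is the work of \name{Regeta} and \name{van Santen} \cite{RvS1}. They recover the weight monoid of a spherical variety from the $\CC^+$-actions normalized by a Borel subgroup, and in the smooth case they conclude by \name{Losev}'s uniqueness theorem. Their result concerns the full automorphism group and assumes that $Y$ is normal.

We take the use of a Borel subgroup $B$ from \cite{RvS1}, and the idea of bounding multiplicities by modifications of a $\CC^+$-action from \cite{Kr17}. The simplification comes from placing all the rings $\OO(X)$, including those of $\SL_2/T$ and $\SL_2/N$, $B$-equivariantly in the field $\CC(x_1,\dots,x_n)$. There the relevant derivations can be listed in a few lines (Lemma \ref{list}). Applied to $X$, the list shows that $\OO(Y)$ is a sum of distinct modules $S_k$, which nearly determines $Y$ (Proposition \ref{recognition}). Applied to $Y$, it finishes the proof. We never normalize $Y$, and we quote only the general facts collected in Section \ref{prelim}.

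\section{Preliminaries}\label{prelim}

\subsection{Ind-groups}
Varieties are reduced. For affine $X$, the ind-structure of $\Aut(X)$ is characterized by a universal property: morphisms $Z\to\Aut(X)$ from an affine variety $Z$ correspond to automorphisms of $Z\times X$ over $Z$ (see \cite{FK}). In particular, regular actions of a linear algebraic group $H$ on $X$ correspond to homomorphisms of ind-groups $H\to\Aut(X)$. The image of such a homomorphism is a closed algebraic subgroup. We let $\Aut(X)$ act on $\OO(X)$ by $gf=f\circ g^{-1}$.

\subsection{Locally nilpotent derivations}
The formula $s\mapsto\exp(s\delta)$ identifies the locally nilpotent derivations $\delta$ of $\OO(X)$ with the $\CC^+$-actions on $X$. If $\delta f=0$, then the \emph{modification} $f\delta$ is again locally nilpotent. If $X$ is irreducible and $\delta\neq0$, then $\ker\delta$ has transcendence degree $\dim X-1$ (see \cite[Chapter 1]{Fre}).

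\subsection{The group $\SL_n$}
Put $G=\SL_n$, and let $B=B_uT$ be the group of upper triangular matrices, with unipotent radical $B_u$. Recall that $B$ has a fixed point on every non-empty projective $B$-variety, that $B_u$-orbits in affine varieties are closed, and that $GZ$ is closed whenever $Z$ is a closed $B$-stable subset of a $G$-variety (see \cite{Bo}).

We write $u_{ij}(s)=1+sE_{ij}$ for the elementary matrices, $\eps_i$ for the character $b\mapsto b_{ii}$ of $B$, and $\theta=\eps_1-\eps_n$. Let $V(\lambda)$ be the simple $G$-module of highest weight $\lambda=\sum\lambda_i\eps_i$, where $\lambda_1\ge\dots\ge\lambda_n$. Each $V(\lambda)$ occurs exactly once in $\OO(G/B_u)$, by Frobenius reciprocity.

The group $G$ acts on $K=\CC(x_1,\dots,x_n)$ by $gx_j=\sum_ig_{ij}x_i$. Then $S_k\simeq V(k\eps_1)$, and Pieri's rule (see \cite{FH}) reads
\begin{equation}\label{pieri}
S_k\otimes S_l\simeq\bigoplus_{j=0}^{\min(k,l)}V\bigl((k+l-j)\eps_1+j\eps_2\bigr).
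\end{equation}
A $B$-eigenvector in $K$ is invariant under $x_j\mapsto x_j+sx_1$ for all $j>1$, so it lies in $\CC(x_1)$. Since it is also a $T$-eigenvector, we get:
\begin{equation}\label{eigen}
\text{the $B$-eigenvectors in $K$ are the elements $cx_1^k$ with $c\in\CC^*$, $k\in\ZZ$.}
\end{equation}
The derivation $\partial_n=\partial/\partial x_n$ is a $B$-eigenvector of weight $-\eps_n$ under conjugation. Hence
\[
D_k=x_1^{k+1}\partial_n\qquad(k\in\ZZ)
\]
is a $B$-eigenvector of weight $\theta+k\eps_1$. These weights are pairwise distinct.

\section{Automorphisms of the cones}

We begin with the ``if'' part of Theorem \ref{cones} (cf.\ \cite[Proposition 9.1]{RvS1}).

\begin{proposition}\label{converse}
For $d>1$ and $s\ge1$ we have $\Aut(A^s_{d,n})\simeq\Aut(A_{d,n})$ as ind-groups.
\end{proposition}

\begin{proof}
Let $R=\OO(A_{d,n})$ and let $\mm\subset R$ be the ideal of the vertex, so that $\OO(A^s_{d,n})=\CC\oplus\mm^s$. Inverting the functions $x_i^{ds}$ shows that the complement of the vertex in $A^s_{d,n}$ is the smooth variety $W=(\An\setminus\{0\})/\mu_d$. The vertex is singular, since $\dim\mm^s/\mm^{2s}\ge\dim S_{ds}>n$. Moreover $\OO(W)=R$, because $n\ge2$.

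Let $Z$ be an affine variety. An automorphism of $Z\times A^s_{d,n}$ over $Z$ preserves $Z\times W$. So it acts on $\OO(Z\times W)=\OO(Z)\otimes R$, that is, on $Z\times A_{d,n}$. Conversely, an automorphism of $Z\times A_{d,n}$ over $Z$ preserves the ideal $\OO(Z)\otimes\mm$ of $Z\times\{\text{vertex}\}$, hence its $s$-th power, hence the subalgebra $\OO(Z)\otimes(\CC\oplus\mm^s)$. Neither construction changes the restriction to $Z\times W$, so they are inverse to each other and natural in $Z$. The universal property gives the claim.
\end{proof}

\section{Root subgroups with respect to $B$}

Put $h(t)=\operatorname{diag}(t,1,\dots,1,t^{-1})\in T$. We call a character $\chi$ of $B$ \emph{positive} if $\chi(h(t))=t^m$ with $m>0$. It is convenient to work with generators of root subgroups.

\begin{definition}
A \emph{root derivation} of \emph{weight} $\chi$ on an affine $G$-variety $X$ is a non-zero locally nilpotent derivation $\delta$ of $\OO(X)$ such that $b\delta b^{-1}=\chi(b)\delta$ for all $b\in B$, where $\chi$ is a positive character.
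\end{definition}

Suppose that $X$ is irreducible and that $G$ acts non-trivially. Let $e$ be the derivation of $\OO(X)$ which generates the action of $u_{1n}$. It is non-zero, because the conjugates of $u_{1n}(\CC)$ generate $G$, and it has weight $\theta$. It annihilates all highest weight vectors. Therefore:
\begin{equation}\label{modif}
\begin{gathered}
\text{if $f\in\OO(X)$ is a highest weight vector of weight $\lambda$,}\\
\text{then $fe$ is a root derivation of weight $\theta+\lambda$.}
\end{gathered}
\end{equation}

\begin{definition}
An irreducible affine $G$-variety $X$ of dimension $n$ has \emph{type} $d$ if there is a $B$-equivariant embedding of algebras $\OO(X)\hookrightarrow K^{\mu_d}$ whose image contains $x_1^d$.
\end{definition}

\begin{lemma}\label{type}
The varieties $A_{d,n}$, $\SL_2/T$ and $\SL_2/N$ have type $d$, $2$ and $4$, respectively.
\end{lemma}

\begin{proof}
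The first case is obvious. Let $n=2$, and let $p,q,r$ be variables on which $G$ acts as on the basis $x_1^2,x_1x_2,x_2^2$ of $S_2$. The quadric $Q=\{pr-q^2=1\}$ is the variety of symmetric $2\times2$ matrices of determinant $1$. It is homogeneous and the stabilizer $\SO_2$ is a maximal torus, so $Q\simeq\SL_2/T$. Since $\OO(Q)[p^{-1}]=\CC[p^{\pm1},q]$ and $\CC p+\CC q$ is $B$-stable, the substitution
\[
p\mapsto x_1^2,\qquad q\mapsto x_1x_2,\qquad r\mapsto x_2^2+x_1^{-2}
\]
is a $B$-equivariant embedding $\OO(Q)\hookrightarrow K^{\mu_2}$.

Multiplication by $-1$ is a non-trivial $G$-automorphism of $Q$, so it is the non-trivial element of $N/T$. Thus $\OO(\SL_2/N)$ consists of the even polynomials in $p,q,r$. Their images are $\mu_4$-invariant, and $p^2\mapsto x_1^4$.
\end{proof}

The coincidences of types in Lemma \ref{type} account for cases (a) and (b) of Theorem \ref{special}. The next lemma is the main computation.

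\begin{lemma}\label{list}
Let $X$ be an $n$-dimensional affine $G$-variety with a $B$-equivariant embedding of algebras $\OO(X)\subset K$ such that $x_1^a\in\OO(X)$ for some $a>0$. Then every root derivation on $X$ is the restriction of $cD_k$ for some $c\in\CC^*$ and $k\in\ZZ$. If $\OO(X)\subset K^{\mu_d}$, then $d$ divides $k$.
\end{lemma}

\begin{proof}
Let $\delta$ be a root derivation of weight $\chi$. As $K$ is algebraic over $\CC(X)$, it extends uniquely to a derivation of $K$. By uniqueness, $b\delta b^{-1}=\chi(b)\delta$ holds on $K$.

Suppose that $\delta x_1\neq0$. Then $\delta x_1$ is a $B$-eigenvector of weight $\chi+\eps_1$. By \eqref{eigen} we have $\delta x_1=cx_1^{j+1}$ and $\chi=j\eps_1$, where $j>0$ because $\chi$ is positive. So $\delta$ sends every positive power of $x_1$ to a non-zero multiple of a higher one, and no power of $\delta$ annihilates $x_1^a$. This contradiction shows that $\delta x_1=0$.

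For $i<n$, the derivation $\delta$ commutes with $u_{in}(s)\colon x_n\mapsto x_n+sx_i$, that is, $u_{in}(s)(\delta x_n)=\delta x_n+s\,\delta x_i$. Differentiating at $s=0$ gives
\[
x_i\,\partial_n(\delta x_n)=\delta x_i\qquad(i<n).
\]
The case $i=1$ yields $\partial_n(\delta x_n)=0$, and hence $\delta x_i=0$ for all $i<n$. Thus $\delta=(\delta x_n)\partial_n$. Since $\delta$ and $\partial_n$ are $B$-eigenvectors, so is $\delta x_n$, and $\delta=cD_k$ by \eqref{eigen}.

Finally, let $\OO(X)\subset K^{\mu_d}$ and choose $f\in\OO(X)$ with $D_kf\ne0$. Scaling the variables by $\xi\in\mu_d$ multiplies $D_kf$ by $\xi^k$. As $D_kf\in\OO(X)$ is invariant, $d$ divides $k$.
\end{proof}

\section{The subgroup $\U(X)$}

Let $X$ and $Y$ be affine varieties, let $G$ act non-trivially on $X$, and let $\phi\colon\U(X)\to\U(Y)$ be an algebraic isomorphism. The image of $G$ in $\Aut(X)$ lies in $\U(X)$. Composing with $\phi$ gives a non-trivial action of the abstract group $G$ on $Y$, which we call the \emph{induced action}. The following is a special case of a lemma in \cite{Kr17}.

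\begin{lemma}\label{induced}
The induced action is regular.
\end{lemma}

\begin{proof}
Each group $u_{ij}(\CC)$ acts regularly on $Y$, because $\phi$ is algebraic. Let $G_0\subset G$ be the open set where all leading principal minors are non-zero. By Gaussian elimination, $g\in G_0$ is a product of a fixed shape of matrices $u_{ij}(c(g))$, with each $c$ regular on $G_0$. For the diagonal factor one uses $\operatorname{diag}(t,t^{-1})=w(t)w(-1)$, where $w(t)=u_{12}(t)u_{21}(-t^{-1})u_{12}(t)$. So the action map is a morphism on $G_0\times Y$, and by translation on $G\times Y$.
\end{proof}

The next proof exploits that a torus acts transitively on the non-trivial elements of a root subgroup, an idea also used in \cite{KRvS,RvS2}.

\begin{lemma}\label{transfer}
The rule $\phi(\exp s\delta)=\exp s\delta'$ defines a bijection $\delta\mapsto\delta'$ from the root derivations on $X$ to those on $Y$. It preserves weights and commutes with multiplication by non-zero scalars.
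\end{lemma}

\begin{proof}
Since $\phi$ is algebraic, injective and $G$-equivariant, only surjectivity needs an argument. Let $\delta'$ be a root derivation on $Y$ of weight $\chi$, with $\chi(h(t))=t^m$. Then $\rho(s)=\phi^{-1}(\exp s\delta')$ is a group homomorphism $\CC^+\to\Aut(X)$ with $b\rho(s)b^{-1}=\rho(\chi(b)s)$ for $b\in B$. It suffices to show that $\rho$ is a regular action.

For $f\in\OO(X)$, the expression $\rho(t^m)f=h(t)\rho(1)h(t)^{-1}f$ is a Laurent polynomial in $t$ with coefficients in $\OO(X)$, and it depends only on $t^m$. As $m>0$, there is $P\in\OO(X)[s,s^{-1}]$ with $\rho(s)f=P(s)$ for all $s\neq0$. We have $P(s)=\rho(1)P(s-1)$ for $s\ne0,1$. The right-hand side is regular at $s=0$, with value $\rho(1)\rho(-1)f=f$. Hence $P$ is a polynomial and $\rho(s)f=P(s)$ for all $s$.
\end{proof}

\section{$\SL_n$-varieties of dimension $n$}

For a submonoid $\Omega\subset\NN=\{0,1,2,\dots\}$, let $R_\Omega$ be the subalgebra $\bigoplus_{k\in\Omega}S_k$ of $\CC[x_1,\dots,x_n]$. The use of $G/B_u$ in the following proof goes back to \name{Vinberg} and \name{Popov} \cite{VP}.

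\begin{proposition}\label{recognition}
Let $Y$ be an irreducible affine variety with a non-trivial $G$-action. Assume that $\OO(Y)=\bigoplus_{k\in\Omega}V_k$ for a subset $\Omega\subset\NN$ and submodules $V_k\simeq S_k$. Then $\Omega$ is a monoid, and either $Y$ is $G$-isomorphic to $\Spec R_\Omega$, or $n=2$ and $Y$ is $G$-isomorphic to $\SL_2/T$ or $\SL_2/N$.
\end{proposition}

\begin{proof}
Let $f_k\in V_k$ be a highest weight vector. Products of highest weight vectors are highest weight vectors. Hence $\Omega$ is a monoid, and $f_l^k$ is proportional to $f_k^l$ for all positive $k,l\in\Omega$. So a radical $G$-stable ideal which contains one $V_k$ with $k>0$ contains all of them, and has codimension at most $1$. Applying this to the ideal of an orbit, we see that \emph{every orbit in $Y$ is dense or a fixed point}.

Suppose that some $y\in Y$ is fixed by $B_u$ but not by $G$. Then the orbit map of $y$ embeds $\OO(Y)$ into $\OO(G/B_u)$. In the same way, a non-zero $B_u$-fixed vector of $\An$ embeds $\CC[x_1,\dots,x_n]$ into $\OO(G/B_u)$. This algebra is multiplicity-free, so $V_k$ and $S_k$ have the same image, and $\OO(Y)\simeq R_\Omega$ as $G$-algebras. It remains to look for such a point $y$.

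Let $n\ge3$. In \eqref{pieri}, only the term $j=0$ has a multiple of $\eps_1$ as its highest weight. Hence $V_kV_l\subset V_{k+l}$, and $Y$ is a cone over the non-empty projective $G$-variety $\Proj\OO(Y)$. Over a $B$-fixed point of the latter lies a $B$-stable curve isomorphic to $\CC^*$ which avoids the vertex. The unipotent group $B_u$ acts trivially on this curve. None of its points is fixed by $G$, because all $V_k$ with $k>0$ vanish at a $G$-fixed point. So we have found $y$.

Let $n=2$. The algebra $\ker e=\bigoplus_k\CC f_k$ has transcendence degree $1$, so $\dim Y=2$. A point $y$ which is not fixed by $G$ has a dense orbit, hence a one-dimensional stabilizer $G_y$. Moving $y$ in its orbit, we may assume that $G_y^\circ=B_u$ or $G_y^\circ=T$. In the first case we are done. In the second case $G_y$ is $T$ or $N$. Moreover $By=B_uy$ is closed, so $Gy$ is closed, and $Y=Gy$.
\end{proof}

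The next statement is needed only for Corollary \ref{normal}. It is known (see \cite{Po} for $n=2$ and \cite{KRZ} for $n\ge3$), but it follows quickly from Proposition \ref{recognition}.

\begin{proposition}\label{classification}
A normal irreducible affine variety $X$ of dimension $n$ with a non-trivial $G$-action is isomorphic to some $A_{d,n}$, to $\SL_2/T$ or to $\SL_2/N$.
\end{proposition}

\begin{proof}
Let $\lambda\neq0$ be dominant. By Weyl's dimension formula (see \cite{FH}),
\[
\dim V(k\lambda)=\prod_{i<j}\frac{k(\lambda_i-\lambda_j)+j-i}{j-i}
\]
is a polynomial in $k$ of degree $\nu=\#\{i<j\mid\lambda_i>\lambda_j\}$. A jump $\lambda_a>\lambda_{a+1}$ gives $a(n-a)$ such pairs. So $\nu\ge n-1$, with equality only if $\lambda\in\NN\eps_1$ or $\lambda\in-\NN\eps_n$.

Let $f\in\OO(X)$ be a highest weight vector of weight $\lambda$, and let $M\subset\OO(X)$ be a finite-dimensional submodule containing $1$ and $f$. The span $M^m$ of the $m$-fold products has dimension $O(m^n)$, since $\dim X=n$. It contains $f^k$, hence a copy of $V(k\lambda)$, for every $k\le m$. Therefore $\nu+1\le n$, and so $\nu=n-1$. If there were a second, independent highest weight vector $f'$ of weight $\lambda$, we could take $f'\in M$. The products $f^i(f')^{k-i}$ would give $k+1$ independent copies of $V(k\lambda)$, and we would get the contradiction $\nu+2\le n$. Thus $V(\lambda)$ occurs only once. Multiplying invariants by $f$ shows that the trivial module also occurs only once.

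The highest weights of $\OO(X)$ form a monoid, so they all lie in $\NN\eps_1$ or all lie in $-\NN\eps_n$. After twisting the action by $g\mapsto(g^{t})^{-1}$ if necessary, Proposition \ref{recognition} applies. Finally, $\Omega$ contains all large multiples of $d=\gcd\Omega$, so the normalization of $\Spec R_\Omega$ is $A_{d,n}$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{special}]
Let $d$ be the type of $X$ given by Lemma \ref{type}, and equip $Y$ with the induced action (Lemma \ref{induced}). We prove the following statement, which contains (a), (b) and (c):
\begin{equation}\label{key}
\begin{gathered}
\text{$Y$ is $G$-isomorphic to some $A^s_{d,n}$, or to $\SL_2/T$ with $(d,n)=(2,2)$,}\\
\text{or to $\SL_2/N$ with $(d,n)=(4,2)$.}
\end{gathered}
\end{equation}

By Lemma \ref{list}, a root derivation on $X$ has weight $\theta+k\eps_1$ with $d\mid k$, and its weight determines it up to a scalar. By Lemma \ref{transfer}, the same is true on $Y$. Now let $f\in\OO(Y)$ be a highest weight vector of weight $\lambda$. By \eqref{modif}, $fe$ is a root derivation of weight $\theta+\lambda$. Hence $\lambda=k\eps_1$ with $d\mid k$, and $k\ge0$ because $\lambda$ is dominant. Moreover $\lambda$ determines $fe$ up to a scalar, and hence also $f$, since $\OO(Y)$ is a domain. Thus, as a $G$-module,
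\[
\OO(Y)\simeq\bigoplus_{k\in\Omega}S_k\qquad\text{with}\quad\{0\}\neq\Omega\subset d\,\NN,
\]
and $Y$ is one of the varieties in Proposition \ref{recognition}. In particular, Lemma \ref{list} applies to $Y$ as well.

The root derivation $x_1^de$ on $X$ has weight $\theta+d\eps_1$. So $Y$ has a root derivation of this weight, and by Lemma \ref{list} it is a multiple of $D_d$.

Suppose that $\OO(Y)=R_\Omega$. For positive $k\in\Omega$, the element $D_d(x_n^k)=kx_1^{d+1}x_n^{k-1}$ lies in $R_\Omega$, so $k+d\in\Omega$. If $sd$ is the least positive element of $\Omega$, then $\Omega=\{0,sd,(s+1)d,\dots\}$, that is, $Y=A^s_{d,n}$.

Otherwise $n=2$, and $Y$ is $\SL_2/T$ or $\SL_2/N$, of type $d'=2$ or $d'=4$ respectively. Since $D_d$ is a root derivation on $Y$, Lemma \ref{list} gives $d'\mid d$. Since $x_1^{d'}\in\OO(Y)$ is a highest weight vector, $d'\in\Omega\subset d\,\NN$. Hence $d=d'$.
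\end{proof}

\begin{proof}[Proof of Theorems \ref{cones} and \ref{quadrics}]
The ``if'' part of Theorem \ref{cones} is Proposition \ref{converse}. Let $X$ be $A_{d,n}$, $\SL_2/T$ or $\SL_2/N$. An isomorphism of ind-groups $\Aut(X)\to\Aut(Y)$ restricts to an algebraic isomorphism $\U(X)\to\U(Y)$, so \eqref{key} holds. It also identifies the centralizers of the images of $G$ in $\Aut(X)$ and $\Aut(Y)$. For a cone $A^s_{d,n}$ this centralizer is infinite, as it contains the scalings. For $\SL_2/H$ with $H=T$ or $H=N$ it is the finite group $N/H$. So $Y$ is one of the cones if and only if $X$ is, and \eqref{key} gives both theorems.
\end{proof}

\begin{proof}[Proof of Corollary \ref{normal}]
By Proposition \ref{classification}, $X$ is one of the varieties in Theorem \ref{special}. Apply Theorem \ref{special}(c) if $n\ge3$ or $X=\mathbb{A}^2$, and Theorem \ref{cones} or \ref{quadrics} otherwise. Since $A^s_{d,n}$ is normal only for $s=1$, we get $Y\simeq X$.
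\end{proof}

\begin{remark}
For $X=\An$ the derivation $D_{-1}=\partial_n$ is also a root derivation. By Lemmas \ref{transfer} and \ref{list} it preserves $\OO(Y)=\OO(A^s_{1,n})$, which forces $s=1$. This recovers \name{Kraft}'s theorem for irreducible $Y$.
\end{remark}

\end{document}
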